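\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\tF}{\tilde{\mathcal F}}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\tPhi}{\tilde\Phi}

\begin{document}

\title[Slidings along the leaves and classification of foliations]{Slidings along the leaves and classification of arbitrary singular holomorphic foliations in the plane}
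\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truong gave a strict classification of the non-dicritical germs of plane foliations whose Camacho-Sad indices are not rational. We remove all the hypotheses: rational indices, saddle-nodes and dicritical components are allowed. Once the holonomy, with its identifications at the singular points, is fixed, the remaining invariant is a vector of $\C^\delta$, where $\delta$ is explicit, and every vector occurs. In some cases with abelian holonomy this vector must be taken modulo the action of a subgroup of $\C$. We also prove finite determinacy with an explicit order, which is optimal for non-dicritical foliations with nondegenerate singularities after one blowing-up, and we show that saddle-nodes can destroy finite determinacy.
\end{abstract}

\maketitle

\section{Introduction}

Thom asked whether separatrices and holonomy determine a germ of foliation of $(\C^2,0)$ up to analytic conjugacy. With the holonomy of the exceptional divisor, there are positive answers for cuspidal and quasi-homogeneous foliations \cite{CM,Gen1}. In general more parameters are needed, and Mattei \cite{Mat} proved that finitely many suffice for small equisingular unfoldings. A classification must also compare foliations that are not known to lie in a common unfolding. For a single blowing-up this was done in the generic non-dicritical case \cite{ORV}, for functions \cite{GP}, and for dicritical foliations that become regular \cite{CG}; see \cite{JOV} for recent work on pairs of such foliations. For longer desingularizations, there are formal versal deformations \cite{MS}, topological moduli spaces \cite{MMS} and an approach by non-abelian cohomology \cite{Cam}.

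The closest result to ours is due to Truong \cite{Tru}. He considers non-dicritical foliations with no rational Camacho-Sad index and with tangent separatrices after desingularization. He proves that their strict class is determined by the indices, the vanishing holonomy and the \emph{set of slidings}, a family of tuples of germs of diffeomorphisms indexed by auxiliary dicritical foliations. Here \emph{strict} means tangent to the identity. In this paper we treat every germ of singular foliation, and we replace the set of slidings by finitely many numbers which can be prescribed freely.

\subsection{Preliminaries}\label{prelim}
Let $\FF$ be defined by a $1$-form $\omega$ with an isolated zero of multiplicity $\nu\ge1$, or by the dual vector field $X$. A singularity is \emph{reduced} if its eigenvalues satisfy $\lambda_1\ne0$ and $\lambda_2/\lambda_1\notin\Q_{>0}$. It is a \emph{saddle-node} if $\lambda_2=0$, and \emph{nondegenerate} otherwise. The \emph{strong} separatrix of a saddle-node corresponds to $\lambda_1$ and has Camacho-Sad index $0$. The other one, which may diverge, is the \emph{weak} separatrix.

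The \emph{desingularization} $\sigma:(\MM,\DD)\to(\C^2,0)$ is the shortest nonempty sequence of blowing-ups with the following properties \cite{Sei}: the strict transform $\tF$ has only reduced singularities, and the non-invariant, or \emph{dicritical}, components of $\DD$ are disjoint, free of singularities and transverse to $\tF$. By the saddle-nodes of $\FF$ we mean those of $\tF$. We write $E_0$ for the component created first. Singularities of $\tF$ and corners of $\DD$ are \emph{special} points, and the other points of $\DD$ are \emph{ordinary}. The ordinary points of an invariant component $E$ form a leaf, whose holonomy is the \emph{vanishing holonomy} of $E$.

An \emph{end} is a component $E\ne E_0$ with only one special point, necessarily a corner. It is a \emph{dead end} if this point is a nondegenerate singularity. Let $e$ be the number of dead ends. The indices along an invariant component $E$ add up to $E\cdot E<0$ \cite{CS}. Hence an end which is not dead is either dicritical or the weak separatrix of a saddle-node.

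Sheaves on $\MM$ are regarded as sheaves over $\DD$, and divisors on $\MM$ are supported on $\DD$. For a locally free sheaf $\mathcal S$ we put $\mathcal S|_E=\mathcal S/\mathcal S(-E)$. Let $\Theta$ be the sheaf of vector fields tangent to $\DD$, and $\TT\subset\Theta$ the invertible subsheaf of those tangent to $\tF$. The letter $V$ denotes a local generator of $\TT$. At an ordinary point there are coordinates such that
\begin{equation}\label{box}
\DD=\{y=0\},\qquad V=\partial_x\ \text{(invariant case)}\quad\text{or}\quad V=y\partial_y\ \text{(dicritical case)}.
\end{equation}
Minimality of $\sigma$ can be read from $V$ along $\DD$. Indeed, a $(-1)$-curve $E\neq E_0$ is superfluous exactly when it is invariant and the vector fields $V|_E$ have at most two zeros on $E$, all simple.

For each center $c$ of blowing-up, including the origin, let $\nu_c$ be the multiplicity of the foliation at $c$. Let $n_c$ be the number of exceptional components through $c$, and $d_c$ the number of dicritical ones among them. The total transforms $\bar E_c$ of the exceptional curves form an orthogonal basis of the group of divisors, with $\bar E_c\cdot\bar E_c=-1$. We have $\DD=\sum(1-n_c)\bar E_c$, and we put
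\[
B=\bar E_0,\qquad K=\sum_c\bar E_c,\qquad Z=\sum_c(\nu_c+d_c-1)\bar E_c .
\]
The maximal ideal of $(\C^2,0)$ generates $\OO(-B)$, and $K$ is the divisor of $\sigma^*(dx\wedge dy)$. At a center $c$, a generator of the vector fields tangent to both the foliation and the divisor has multiplicity $\nu_c+d_c\ge1$. So $Z$ is the divisor of the lift of $X$ as a section of $\TT$, and $Z\ge(\nu-1)B$. Thus $\TT\simeq\OO(Z)$. It follows that $Z\cdot E=0$ if $E$ is dicritical, and
\begin{equation}\label{deg}
Z\cdot E=2-\sum_{p\in E}\ord_p(V|_E)\qquad\text{if $E$ is invariant.}
\end{equation}

\subsection{Transverse conjugacy}
We first say what it means for arbitrary foliations $\FF$ and $\FF'$ to have the same holonomy. A \emph{local conjugacy} is a germ of biholomorphism from $\MM$ to $\MM'$, along an open subset of $\DD$, that sends $\DD$ to $\DD'$ and $\tF$ to $\tF'$. At an ordinary point it induces germs of maps on $\DD$, on the normal bundle of $\DD$ and on the local space of leaves. Two local conjugacies \emph{agree} at this point if they induce the same three germs.

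\begin{defi}
A \emph{transverse conjugacy} $\theta:\FF\to\FF'$ is given by local conjugacies $\Phi_\alpha$ along the sets of an open covering of $\DD$, which agree at the ordinary points of the overlaps and induce a bijection $\DD\to\DD'$. Two such families represent the same $\theta$ if they agree at all ordinary points.
\end{defi}

So $\theta$ is an identification of the divisors and their normal bundles, together with conjugacies of the vanishing holonomies, which is locally realizable at each special point. This notion follows the transverse symmetries of \cite{MS,MMS}. The lift $\tPhi$ of an analytic conjugacy $\Phi$ is an example.

A transverse conjugacy preserves the weighted dual graph and the degrees \eqref{deg}, hence also $E_0$, $B$, $K$ and $Z$. It acts on $\OO(B)|_{E_0}$, the tautological bundle of $\mathbb P(T_0\C^2)$, so it has a linear part in $\mathrm{GL}_2(\C)$. We call $\theta$ \emph{strict} if this linear part is the identity.

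In the setting of \cite{Tru}, a strict transverse conjugacy exists exactly when the indices are equal and the vanishing holonomies are strictly conjugated. At a corner with rational index there is one more compatibility condition (Proposition \ref{classical}), and it cannot be omitted (Section \ref{exB}).

\subsection{Slidings along the leaves}\label{slid}
Put
\begin{equation}\label{delta}
w_c=\max(0,\nu_c+d_c+n_c-2),\qquad \delta=\sum_c\frac{w_c(w_c-1)}2-e .
\end{equation}
Let $Z^*=Z$ if $\nu\ge2$ and $Z^*=Z+B$ if $\nu=1$, so that $Z^*\ge B\ge\DD$. Consider a chain
\[
\DD=Y_0<Y_1<\dots<Y_\ell=Z^*,\qquad Y_{i+1}=Y_i+C_i,
\]
where each $C_i$ is a component. Let $k_i$ be the coefficient of $C_i$ in $Y_i$. Let $e_i$ be the number of dead ends adjacent to $C_i$ if $k_i=1$, and $e_i=0$ otherwise. Put
\[
\delta_i=(Y_i-Z)\cdot C_i-1-e_i .
\]
By Lemma \ref{chain} we can fix a chain such that $\delta_i\ge0$, $\sum\delta_i=\delta$, and $\delta_i=0$ whenever $C_i$ is a dead end.

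On each component $E$ that is not a dead end, fix an ordinary point $q_E$ and coordinates \eqref{box} centered at $q_E$. For $s=(s_{ij})\in\C^\delta$, let
\[
t_E=\sum_{i\,:\,C_i=E}\ \sum_{j=1}^{\delta_i}s_{ij}\,x^{-j}y^{k_i}.
\]
Cut out of $\MM$ a neighborhood of a small disc of $E$ centered at $q_E$. Glue it back, along an annulus, by the \emph{sliding}
\begin{equation}\label{glue}
(x,y)\mapsto(x+t_E,y)\ \text{ if $E$ is invariant},\qquad (x,y)\mapsto(x,y\exp t_E)\ \text{ otherwise}.
\end{equation}
These maps preserve $\tF$ and agree with the identity. The self-intersections are unchanged, so the new surface blows down to a smooth germ, and the foliation extends across its origin by Levi's theorem. We obtain a germ $\FF_s$, whose desingularization is the new surface by the criterion of Section \ref{prelim}. The inclusions of the pieces define a transverse conjugacy $\theta_s:\FF\to\FF_s$. We choose coordinates in which $\theta_s$ is strict, with $\FF_0=\FF$ and $\theta_0=\Id$.

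\subsection{Statement of the main results}
In the three theorems, $\FF$ is an arbitrary germ of singular holomorphic foliation of $(\C^2,0)$.

\begin{theorem}\label{thA}
For every transverse conjugacy $\theta:\FF\to\FF'$ there is exactly one $s\in\C^\delta$ with the following property: there is an analytic conjugacy $\Phi$ from $\FF_s$ to $\FF'$ such that $\tPhi\circ\theta_s$ agrees with $\theta$ along $E_0$.
\end{theorem}

We call $s=s(\FF',\theta)$ the \emph{sliding vector}. Every vector occurs, since $s(\FF_s,\theta_s)=s$. Let $\mathcal C(\FF)$ be the set of germs $\FF'$ admitting a strict transverse conjugacy $\theta:\FF\to\FF'$. It contains all the germs strictly conjugated to $\FF$. For $\FF'\in\mathcal C(\FF)$ put $\mathfrak s(\FF')=\{s(\FF',\theta):\theta\text{ strict}\}$.

\begin{theorem}\label{thB}
For $\FF',\FF''\in\mathcal C(\FF)$ the following are equivalent:
\begin{enumerate}
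\item[(i)] there is a strict analytic conjugacy from $\FF'$ to $\FF''$;
\item[(ii)] $\mathfrak s(\FF')=\mathfrak s(\FF'')$;
\item[(iii)] $\mathfrak s(\FF')\cap\mathfrak s(\FF'')\ne\emptyset$.
\end{enumerate}
The sets $\mathfrak s(\FF')$ are exactly the orbits of an action on $\C^\delta$ of a subgroup of $(\C,+)$. They are single points in each of the following cases:
\begin{enumerate}
\item[(a)] $\FF$ is non-dicritical and has no saddle-node;
\item[(b)] at least one Camacho-Sad index along $\DD$ is not rational;
\item[(c)] at least one vanishing holonomy group is not abelian.
\end{enumerate}
In these cases each element of $\mathcal C(\FF)$ is strictly conjugated to exactly one $\FF_s$.
\end{theorem}

For the foliations of \cite{Tru}, the set of slidings can therefore be replaced by $\delta$ numbers (Corollary \ref{corT}). For one blowing-up and $\nu\geq2$ we get $\delta=(\nu-2)(\nu-3)/2$. In the generic case this is Mattei's dimension minus the $\nu-2$ cross-ratios of the singular points. The non-strict classification is given in Remark \ref{nonstrict}.

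\begin{theorem}\label{thC}
Let $N$ be the least integer such that
\[
\bigl(N+\min(\nu,3)\bigr)B\ \ge\ 2Z+K+\DD,
\]
and let $\FF'$ be defined by a form $\omega'$ with $J^N\omega'=J^N\omega$. Then $\FF'$ has the same desingularization and the same special points as $\FF$. Let $\theta:\FF\to\FF'$ be a strict transverse conjugacy that fixes $\DD$ pointwise and satisfies:
\begin{enumerate}
\item[$(*)$] if a component $E$ is the strong separatrix of a saddle-node which is not a corner, and all indices along $E$ are rational, then the conjugacy induced by $\theta$ on a transversal to $E$ has the same jet of order $\ord_E(Z+B)$ as the identity.
\end{enumerate}
Then $\theta$ is induced by a strict analytic conjugacy.
\end{theorem}

Without saddle-nodes, condition $(*)$ is empty. For his class, Truong proved finite determinacy with an unspecified order. For one blowing-up and $\nu\ge3$ our order is $N=2\nu-3$.

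Section \ref{sec2} studies local conjugacies. Its main point is that their gluing problem becomes linear when displacements along the leaves are measured by the time of $X$. Section \ref{sec3} proves Theorems \ref{thA} and \ref{thB}, and Section \ref{sec4} proves Theorem \ref{thC}. Section \ref{sec5} shows that the order $2\nu-3$ is optimal, that the invariants of \cite{Tru} can fail with a single rational corner, and that neither the group in Theorem \ref{thB} nor condition $(*)$ can be dropped.

\section{Local conjugacies and their gluing}\label{sec2}

For a divisor $Y\ge\DD$, let $\cA_Y$ be the sheaf of groups of germs $\Psi$ of the form
\[
(x+\alpha,\ y(1+\beta))\ \text{ if }\DD=\{y=0\},\qquad (x(1+\alpha),\ y(1+\beta))\ \text{ if }\DD=\{xy=0\},
\]
with $\alpha,\beta\in\OO(-Y)$. This does not depend on the coordinates. The sheaf $\cA_\DD$ consists of the germs that act trivially on $\DD$ and on the normal bundles of its components. The \emph{leading term} of $\Psi$ is the section $W=\alpha\partial_x+\beta y\partial_y$, respectively $W=\alpha x\partial_x+\beta y\partial_y$, of $\Theta(-Y)$. For $f\in\OO(-Y')$ and $U\in\Theta$, Taylor's formula gives
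\begin{equation}\label{taylor}
f\circ\Psi-f\in\OO(-Y-Y'),\qquad \Psi^*U\equiv U+[W,U]\mod\Theta(-2Y).
\end{equation}
Hence the leading term identifies $\cA_Y/\cA_{Y+E}$ with $\Theta(-Y)|_E$, and this subgroup of $\cA_\DD/\cA_{Y+E}$ is central.

Let $\varphi^\tau$ be the flow of $V$. For a function $t$, write $\exp[t]V$ for the map $m\mapsto\varphi^{t(m)}(m)$. The next lemma is a variant of a result of \cite{BCM}.

\begin{lemma}\label{flow}
Let $\Psi$ be a local conjugacy from $\tF$ to itself at a point $p$ of a component $E$. Suppose that it agrees with the identity along $E$. Then $\Psi=\exp[t]V$ for a unique holomorphic germ $t$ vanishing on $E$. For $Y\ge\DD$, we have $\Psi\in\cA_Y$ if and only if $t\in\OO(-Y)$.
\end{lemma}

\begin{proof}
Changing $V$ multiplies $t$ by a unit, so we may choose $V$. At ordinary points the lemma follows from \eqref{box}. Let $p$ be special. Then $t$ exists and is unique along a punctured disc of $E$, and we must extend it to $p$.

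Suppose first that $V$, as a section of $\Theta$, does not vanish at $p$. Then some branch $\{\xi=0\}$ of $\DD$ is such that $V(\xi)/\xi$ is a unit, and we normalize $V(\xi)=\xi$. The unit $(\xi\circ\Psi)/\xi$ equals $\exp t$ along the punctured disc. So it equals $1$ on $E$, and its principal logarithm extends $t$.

The section $V$ vanishes at $p$ only if $p$ is a saddle-node, not a corner, with strong separatrix $E=\{y=0\}$. In Dulac's coordinates \cite{MR} we can then take $V(y)=y^{k+1}$ with $k\ge1$. This gives $kt=y^{-k}-(y\circ\Psi)^{-k}$. Thus $t$ is meromorphic at $p$ with poles at most on $E$. It is holomorphic along the punctured disc, hence at $p$.

Finally, the leading term of $\exp[t]V$ is $t(V+tU)$ with $U\in\Theta$. The section $V+tU$ does not vanish identically on $E$, and it does not vanish at $p$ if $p$ is a corner. The last assertion follows.
\end{proof}

Let $\GG_Y\subset\cA_Y$ be the subsheaf of local conjugacies from $\tF$ to itself that agree with the identity. By Lemma \ref{flow}, $\GG_Y=\{\exp[t]V:t\in\OO(-Y)\}$. We obtain central extensions
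\begin{equation}\label{central}
0\to\TT(-Y)|_E\to\GG_\DD/\GG_{Y+E}\to\GG_\DD/\GG_Y\to1 .
\end{equation}
A representative $(\Phi_\alpha)$ of a transverse conjugacy has a cocycle $\Phi_\alpha^{-1}\Phi_\beta$ with values in $\GG_\DD$. The cocycles of the other representatives are exactly the cohomologous ones. Cocycles of this kind are used in \cite{Mat,MS,Gen2} to construct unfoldings.

We shall use the standard vanishing
\begin{equation}\label{vanish}
H^1(\DD,\OO(kB))=0\qquad(k\le1).
\end{equation}
Since $\OO(kB)$ is pulled back from the first blowing-up, the projection formula reduces \eqref{vanish} to that surface. There it follows from Laurent expansion in the two usual charts.

\begin{prop}\label{gluing}
Let $Y=Z-kB\ge\DD$ with $k\le1$. If a transverse conjugacy $\theta:\FF\to\FF'$ has a representative whose cocycle takes values in $\GG_Y$, then $\theta$ is induced by an analytic conjugacy.
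\end{prop}

\begin{proof}
Write the lift of $X$ as $hV$, where $h$ is a local equation of $Z$. For $\Psi=\exp[t]V$ in $\GG_Y$ put
\[
T(\Psi)(m)=\int_0^{t(m)}\frac{d\tau}{h(\varphi^\tau(m))}.
\]
This is the time that $X$ takes to go from $m$ to $\Psi(m)$, and it does not depend on $V$. As $V$ is tangent to $\DD$, the quotient $h/(h\circ\varphi^\tau)$ is holomorphic in $(m,\tau)$. So $hT(\Psi)=t+t^2\rho(m,t)$ with $\rho$ holomorphic. By the implicit function theorem, $T$ is a bijection of sheaves from $\GG_Y$ onto $\OO(Z-Y)=\OO(kB)$. Splitting the integral gives
\begin{equation}\label{add}
T(\Psi_1\circ\Psi_2)=T(\Psi_1)\circ\Psi_2+T(\Psi_2).
\end{equation}

Let $(\Phi_\alpha)$ be the given representative. On $\MM'$ consider
\[
T_{\alpha\beta}=T(\Phi_\alpha^{-1}\Phi_\beta)\circ\Phi_\beta^{-1},
\]
the time from $\Phi_\beta^{-1}(m)$ to $\Phi_\alpha^{-1}(m)$. By \eqref{add}, this is an \emph{additive} cocycle with values in $\OO_{\MM'}(kB')$. By \eqref{vanish}, $T_{\alpha\beta}=T_\beta-T_\alpha$ for sections $T_\alpha$ of the same sheaf. Define $\Psi_\alpha\in\GG_Y$ by $T(\Psi_\alpha)=T_\alpha\circ\Phi_\alpha$. The time from $\Psi_\beta\Phi_\beta^{-1}(m)$ to $\Psi_\alpha\Phi_\alpha^{-1}(m)$ is
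\[
-T_\beta+T_{\alpha\beta}+T_\alpha=0 .
\]
Since $T$ is injective, the maps $\Phi_\alpha\Psi_\alpha^{-1}$ coincide on the overlaps. They define a biholomorphism between neighborhoods of $\DD$ and $\DD'$ that represents $\theta$. It descends to $(\C^2,0)$ by Hartogs' theorem.
\end{proof}

To compare transverse conjugacy with vanishing holonomy we recall two known facts.

\smallskip
\noindent(MM) Let two nondegenerate reduced singularities have a common separatrix with the same index. Then every conjugacy between the holonomies of this separatrix is induced by a conjugacy of the singularities that fixes the separatrix pointwise. See \cite{MM,DL}; if the index is not real negative, this follows from Poincar\'e linearization.

\smallskip
\noindent(C) For a group $H\subset\mathrm{Diff}(\C,0)$, let $C(H)$ be the group of germs tangent to the identity that commute with $H$. It is trivial if $H$ is not abelian, or if some multiplier in $H$ is not a root of unity. If $H$ contains a germ $h\ne\Id$ tangent to the identity, then $C(H)$ lies in the formal one-parameter group through $h$. In that case it is countable unless $h$ is the time-one map of a convergent vector field. See \cite{IY,Liv}.

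\begin{prop}\label{classical}
Let $\FF$ and $\FF'$ be non-dicritical and without saddle-nodes, with the same desingularization, singular points and indices. Let $\phi_E$ be strict conjugacies of their vanishing holonomies. At each corner $p=E\cap E'$, the germ $\phi_E$ determines a strict conjugacy of the holonomies of $E'$ around $p$, its \emph{Dulac transform}. The family $(\phi_E)$ comes from a strict transverse conjugacy fixing $\DD$ pointwise if and only if, at each corner, this transform is the conjugacy given by $\phi_{E'}$. The condition always holds at a corner whose index is not rational.
\end{prop}

\begin{proof}
Along $E$, the linear parts of $\tF$ and $\tF'$ are connections on the normal bundle with the same simple poles and residues. Their difference is a holomorphic $1$-form on $E$, hence zero. So holonomy transport spreads $\phi_E$ to local conjugacies at all ordinary points of $E$, which lie in $\cA_\DD$ and agree with each other. By (MM), near a singular point $p$ they agree with a local conjugacy $\Phi_p$ defined at $p$.

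Let $p=E\cap E'$. Then $\Phi_p|_{E'}$ is tangent to the identity. Since $V|_{E'}$ has a simple zero, we can compose $\Phi_p$ with some $\exp[t]V$, $t|_E=0$, so that it fixes $E'$ pointwise. It then acts on the normal bundle of $E'$ by a function which equals $1$ at $p$, and which is constant because the connection is preserved. Thus $\Phi_p\in\cA_\DD$. By Lemma \ref{flow}, such a $\Phi_p$ is unique up to $\GG_\DD$. Its action on the transversals to $E'$ is the Dulac transform, and the equivalence follows. The last assertion follows from (C).
\end{proof}

\section{Strict classification of foliations}\label{sec3}

We begin with the ends. A \emph{translation} of an end is an automorphism that fixes its corner with derivative $1$.

\begin{lemma}\label{strict}
Let $\theta$ be a strict transverse conjugacy between foliations with the same desingularization and special points. Then $\theta$ is a translation on each end and the identity on all other components. It acts trivially on the normal bundle of each component that it fixes pointwise.
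\end{lemma}

\begin{proof}
The claim holds on $E_0$ by definition. We move away from $E_0$ in the dual tree. Suppose that $\theta$ is the identity on $E$ and on its normal bundle, and let $p=E\cap E'$. Then $\theta$ preserves $E'$ and has derivative $1$ at $p$, so it translates $E'\setminus\{p\}\simeq\C$. If $E'$ is not an end, this translation preserves a nonempty finite set and is trivial. When it is trivial, $\theta$ acts on the normal bundle of $E'$ by a constant. This constant is the derivative of $\theta|_E$ at $p$, which is $1$.
\end{proof}

Let $E$ be a dead end and $E'$ its neighbor. By \eqref{deg}, $\TT(-E')$ has degree $0$ on $E$. It is therefore trivial near $E$, because $H^1(\OO)=0$ for the germ of a surface along a negative smooth rational curve. Let $V_E$ be a generator. Its restriction to $E$ has a double zero at the corner, so its flow induces all the translations of $E$. At ordinary points of $E'$ this flow lies in $\GG_\DD$. For $b=(b_E)\in\C^e$, the maps $\exp(b_EV_E)$ near the dead ends and the identity elsewhere define a transverse conjugacy $\tau_b:\FF\to\FF$.

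\begin{lemma}\label{propag}
If a strict transverse conjugacy $\gamma:\FF\to\FF$ agrees with the identity along one component that is not a dead end, then $\gamma=\tau_b$ for some $b$.
\end{lemma}

\begin{proof}
After composing with some $\tau_b$, we may assume that $\gamma$ fixes the dead ends pointwise. Suppose that $\gamma$ agrees with the identity along $E$, and let $p=E\cap E'$. By Lemma \ref{flow}, $\gamma$ is represented at $p$ by $\Psi=\exp[t]V$ with $t(p)=0$.

We claim that $\gamma|_{E'}=\Id$. By Lemma \ref{strict}, we only need to consider an end $E'$ that is not dead. Then $V|_{E'}$ vanishes identically or to order at least $2$. So $\Psi|_{E'}$ has the same $2$-jet as the identity, and the translation is trivial.

As in Lemma \ref{strict}, $\gamma$ now acts trivially on the normal bundle of $E'$. Hence $\Psi\in\cA_\DD$ and $t\in\OO(-\DD)$. So $\gamma$ agrees with the identity along $E'$ near $p$, and along all of $E'$ by analytic continuation. We conclude by connectedness of $\DD$.
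\end{proof}

The chain of Section \ref{slid} is modeled on Laufer's computation sequences \cite{Lau}.

\begin{lemma}\label{chain}
There is a chain with $\delta_i\ge0$ for all $i$, with $\delta_i=0$ when $C_i$ is a dead end, and in which no dead end appears before its neighbor. It satisfies $\sum e_i=e$ and $\sum\delta_i=\delta$.
\end{lemma}

\begin{proof}
We have $B\cdot E=0$ for $E\ne E_0$, and if $\nu=1$ the coefficient of $E_0$ in $Z^*$ is $1$. Thus $Z^*\cdot E=Z\cdot E$ for all dead ends and all components of $Z^*-\DD$. A dead end has $Z\cdot E=1$. As long as neither it nor its neighbor has appeared, $(Z-Y_i)\cdot E=-E\cdot E>0$.

Suppose that $Y_i<Z^*$ has been built, with $(Z-Y_i)\cdot E\ge-1$ for each dead end $E$. If equality holds for some $E$, take $C_i=E$. It is a component of $Z^*-Y_i$, its neighbor has appeared, and $\delta_i=0$.

Otherwise, let $R$ be the sum of the dead ends whose neighbor has not appeared, and let $P=Z^*-Y_i+R$. Since $P\cdot P<0$, some component $C_i$ of $P$ has $P\cdot C_i<0$. A dead end $E$ has $P\cdot E=0$ if it lies in $R$, and $P\cdot E\ge0$ if it does not. So $C_i$ is not a dead end, and it is a component of $Z^*-Y_i$. As $R\cdot C_i=e_i$, we get $\delta_i=-P\cdot C_i-1\ge0$. In both cases the inductive assumption is preserved.

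For a dead end $E$, the equality $Z^*\cdot E=1$ forces the coefficient of its neighbor in $Z^*$ to be at least $2$. So the neighbor appears, and $\sum e_i=e$. Put $Q(P)=P\cdot(K-P)/2$. The adjunction formula $C_i\cdot(C_i+K)=-2$ gives
\[
Q(Z^*-Y_i)-Q(Z^*-Y_{i+1})=\delta_i+e_i .
\]
Since $Z^*-\DD=\sum w_c\bar E_c$, summing over $i$ yields \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
For $u=(s,b)\in\C^\delta\times\C^e$, the transverse conjugacy $\theta_s\circ\tau_b$ has a cocycle $\Psi^u$ carried by disjoint annuli. It equals \eqref{glue} around $q_E$. For a dead end $E$, it equals $\exp(b_EV_E)$ on an annulus of the neighbor of $E$ surrounding the corner. We claim:
\begin{equation}\label{claim}
\text{modulo $\GG_{Z^*}$, each cocycle of $\GG_\DD$ is cohomologous to exactly one $\Psi^u$.}
\end{equation}

Split $u$ into blocks $u_i\in\C^{\delta_i+e_i}$. The block $u_i$ consists of the $s_{ij}$ and, if $k_i=1$, of the $b_E$ of the dead ends adjacent to $C_i$. Let $L_i=\TT(-Y_i)|_{C_i}$. It has degree $-1-\delta_i-e_i$, so $H^0(C_i,L_i)=0$. Modulo $\GG_{Y_{i+1}}$ we have
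\begin{equation}\label{triang}
\Psi^u\equiv\Psi^{(u_0,\dots,u_{i-1},0,\dots,0)}\cdot\Lambda_i(u_i),
\end{equation}
where $\Lambda_i(u_i)$ is a cocycle of $L_i$, linear in $u_i$. It is given by $\sum_js_{ij}x^{-j}y^{k_i}V$ around $q_{C_i}$, and by $b_EV_E$ around the corners of the $e_i$ dead ends. Near such a corner $Y_i=C_i+E$, so $V_E$ has a simple pole as a section of $L_i$.

Let $\Delta$ be the sum of $\delta_i\,q_{C_i}$ and of these $e_i$ corners. Then $u_i\mapsto[\Lambda_i(u_i)]$ is the connecting map
\[
H^0\bigl(C_i,L_i(\Delta)/L_i\bigr)\longrightarrow H^1(C_i,L_i).
\]
It is bijective, because $L_i(\Delta)$ has degree $-1$ on a rational curve.

For existence in \eqref{claim} we argue by induction, refining the covering as needed. Suppose that the given cocycle has been made equal to $\Psi^{(u_0,\dots,u_{i-1},0,\dots,0)}$ modulo $\GG_{Y_i}$. Since \eqref{central} is central, the quotient of these two cocycles is, modulo $\GG_{Y_{i+1}}$, a cocycle of $L_i$. Choose $u_i$ so that $\Lambda_i(u_i)$ has the same class. By \eqref{triang}, a modification by a cochain of $\GG_{Y_i}$ completes the step.

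For uniqueness, suppose that $\Psi^{u'}_{\alpha\beta}\equiv g_\alpha^{-1}\Psi^u_{\alpha\beta}\,g_\beta$ modulo $\GG_{Z^*}$, with $g_\alpha\in\GG_\DD$. Assume that $g_\alpha\in\GG_{Y_i}$ and that $u_j=u'_j$ for $j<i$, which is true for $i=0$. By \eqref{triang}, $\Lambda_i(u_i'-u_i)$ is the coboundary of the leading terms of the $g_\alpha$. Hence $u_i=u'_i$. The leading terms then form a global section of $L_i$, so they vanish and $g_\alpha\in\GG_{Y_{i+1}}$. This proves \eqref{claim}.

Apply \eqref{claim} to a cocycle of $\theta$. We obtain $u=(s,b)$ and representatives $(\Phi_\alpha)$ of $\theta$ and $(\Phi^u_\alpha)$ of $\theta_s\tau_b$ whose cocycles are equal modulo $\GG_{Z^*}$. The maps $\Phi_\alpha\circ(\Phi^u_\alpha)^{-1}$ represent a transverse conjugacy $\FF_s\to\FF'$, and their cocycle lies in the sheaf $\GG_{Z^*}$ of $\FF_s$. By Proposition \ref{gluing}, $\theta=\tPhi\theta_s\tau_b$ for an analytic conjugacy $\Phi$. Since $\tau_b$ agrees with the identity along $E_0$, the vector $s$ has the required property.

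Conversely, suppose that $\tPhi'\theta_{s'}$ agrees with $\theta$ along $E_0$. Lemma \ref{propag} gives $\theta=\tPhi'\theta_{s'}\tau_{b'}$ for some $b'$. So $\Psi^{(s',b')}$ is a cocycle of $\theta$, and $s'=s$ by \eqref{claim}.
\end{proof}

The last case of the next proof uses Theorem \ref{thC}, whose proof does not depend on Theorem \ref{thB}.

\begin{proof}[Proof of Theorem \ref{thB}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from the definitions. If $s\in\mathfrak s(\FF')$, the conjugacy from $\FF_s$ to $\FF'$ given by Theorem \ref{thA} is strict. This proves (iii)$\Rightarrow$(i).

Let $\Gamma$ be the group of transverse conjugacies from $\FF$ to itself, $\Gamma_1$ the subgroup of strict ones, and $\Gamma_0=\{\tau_b\}$. By Lemma \ref{propag}, $\Gamma_0$ is the normal subgroup of elements that agree with the identity along $E_0$. The formula $s\cdot\gamma=s(\FF_s,\theta_s\gamma)$ defines an action of $\Gamma/\Gamma_0$ on $\C^\delta$, and $s(\FF',\theta\gamma)=s(\FF',\theta)\cdot\gamma$. So the sets $\mathfrak s(\FF')$ are the orbits of $G=\Gamma_1/\Gamma_0$.

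Let $E$ be an invariant component that is not an end, with holonomy group $H_E$. By Lemmas \ref{strict} and \ref{propag}, the action on a transversal embeds $G$ in $C(H_E)$. An invariant end has trivial holonomy and a negative integer index. Hence (C) shows that $G$ is trivial in cases (b) and (c).

If some component is the strong separatrix of a saddle-node, then it is not an end, and its holonomy around that point is tangent to the identity and nontrivial. By (C), $G$ embeds in $\C$. If some component $E$ is dicritical, the same two lemmas show that $\gamma\mapsto\gamma|_E$ embeds $G$ in a group of translations, hence in $\C$.

In the remaining case, which includes (a), every end is dead and condition $(*)$ is empty for all the $\FF_s$. By Lemma \ref{strict}, each element of $G$ has a representative $\gamma$ that fixes $\DD$ pointwise. By Theorem \ref{thC}, the transverse conjugacy $\theta_s\gamma\theta_s^{-1}:\FF_s\to\FF_s$ is induced by an analytic conjugacy. Thus $s\cdot\gamma=s$ for all $s$, and the orbits are those of the trivial group.
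\end{proof}

\begin{rema}\label{nonstrict}
By the same argument, the analytic classes, strict or not, of foliations transversely conjugated to $\FF$ correspond to the orbits of $\Gamma$ in $\C^\delta$. In cases \textup{(a), (b), (c)} this action factors through the subgroup $\Gamma/\Gamma_1$ of $\mathrm{GL}_2(\C)$.
\end{rema}

The next statement covers the foliations of \cite{Tru}. It needs no tangency of separatrices and no condition on the indices outside the corners.

\begin{coro}\label{corT}
Let $\FF$ and $\FF'$ be non-dicritical and without saddle-nodes, with the same desingularization and singular points. Suppose that no corner of $\tF$ has a rational index. Then $\FF'\in\mathcal C(\FF)$ if and only if the indices are equal and the vanishing holonomies are strictly conjugated. In that case $\mathfrak s(\FF')$ is a single vector, which is zero if and only if $\FF$ and $\FF'$ are strictly conjugated.
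\end{coro}

\begin{proof}
There is no end, since the corner of an end would have an integer index. Apply Lemma \ref{strict}, Proposition \ref{classical} and Theorem \ref{thB}.
\end{proof}

\section{Finite determinacy}\label{sec4}

The following inequality prevents resonances from occurring at the orders that matter.

\begin{lemma}\label{ineq}
Every divisor $P>0$ satisfies $P\cdot(P+K+\DD)<0$.
\end{lemma}

\begin{proof}
For $P=\sum p_c\bar E_c$ put $\chi(P)=-P\cdot(P+K)/2=\sum p_c(p_c+1)/2$. All the terms are nonnegative. If $P>0$, the first nonzero $p_c$ in the order of the blowing-ups is positive, so $\chi(P)\ge1$. Also $\chi(\DD)=1$, since $1-n_c\in\{0,-1\}$ for $c\neq0$. From $1\le\chi(P+\DD)=\chi(P)+1-P\cdot\DD$ we get $P\cdot\DD\le\chi(P)$. Therefore $P\cdot(P+K+\DD)\le-\chi(P)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Put $\kappa=\min(\nu,3)-2$ and $Z^\circ=Z-\kappa B$. Then $\DD\le Z^\circ\le Z+B$. The lift of $\partial_x\wedge\partial_y$ is a meromorphic section of $\Lambda^2\Theta$ with divisor $-K-\DD$. Contracting it with $dx$ and $dy$ shows that $\partial_x$ and $\partial_y$ lift to sections of $\Theta(K+\DD-B)$. So $X'-X$ lifts to a section of $\Theta(K+\DD-(N+2)B)$, which is contained in $\Theta(-Z-Z^\circ)$ by the choice of $N$. Dividing by a local equation of $Z$, we get vector fields $V$, $V'$ with
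\begin{equation}\label{close}
V'-V\in\Theta(-Z^\circ)\subset\Theta(-\DD).
\end{equation}
Hence $\tF'$ has the same singular points, eigenvalues and dicritical components as $\tF$, and is transverse to the latter. By the criterion of Section \ref{prelim}, $\sigma$ is the desingularization of $\FF'$.

By Lemma \ref{strict}, the representatives of $\theta$ lie in $\cA_\DD$. Choose $Y$ maximal such that $\DD\le Y\le Z^\circ$ and $\theta$ has a representative $(\Phi_\alpha)$ in $\cA_Y$. If $Y=Z^\circ$, Proposition \ref{gluing} ends the proof. So suppose that $P=Z^\circ-Y>0$, and let $E$ be a component of $P$.

Let $W_\alpha\in\Theta(-Y)|_E$ be the leading term of $\Phi_\alpha$. The differences $W_\alpha-W_\beta$ lie in $\TT(-Y)|_E$. Therefore the products $X\wedge W_\alpha$ define a global section
\[
\eta\in H^0\bigl(E,\OO(-K-\DD-Y-Z)|_E\bigr).
\]
We have $\Phi_\alpha^*V'=\mu V$ for a unit $\mu$. By \eqref{taylor} and \eqref{close},
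\begin{equation}\label{bracket}
[W_\alpha,V]\equiv(\mu-1)V\mod\Theta(-Y-E).
\end{equation}
Take coordinates with $E=\{y=0\}$, and let $k=\ord_E Y\ge1$. Up to terms of higher order in $y$, write
\[
V=v(x)\partial_x+\lambda(x)y\partial_y,\qquad V\wedge W_\alpha=y^kg(x)\,\partial_x\wedge y\partial_y .
\]
Taking the exterior product of \eqref{bracket} with $V$ gives
\begin{equation}\label{ode}
vg'-v'g+k\lambda g=0 .
\end{equation}

\emph{The section $\eta$ is not zero.} Otherwise $W_\alpha=y^kt(x)V$ with $t$ meromorphic. This is a holomorphic section of $\TT(-Y)|_E$ wherever $V$ does not vanish as a section of $\Theta$. At a remaining point, $v$ has a simple zero, $\lambda$ vanishes, and $t$ has at most a simple pole. By \eqref{bracket}, $vt'+k\lambda t$ is holomorphic there, which excludes the pole. So we can compose each $\Phi_\alpha$, locally, with an element of $\GG_Y$ having leading term $-W_\alpha$. The result lies in $\cA_{Y+E}$, contrary to the choice of $Y$.

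\emph{The singularities on $E$.} If $E$ were dicritical, then $v=0$ and \eqref{ode} would give $g=0$. So $E$ is invariant, and \eqref{ode} says that the meromorphic function $g/v$ has logarithmic derivative $-k\lambda/v$. Thus $\lambda/v$ has only simple poles. It follows that $E$ is not the weak separatrix of a saddle-node, so $v$ has a simple zero at each special point $p$. Moreover the index $\iota_p=\mathrm{Res}_p(\lambda/v)$ satisfies
\begin{equation}\label{order}
\ord_p(g)=1-k\iota_p .
\end{equation}
In particular all indices along $E$ are rational.

Suppose that $E$ carries a saddle-node which is not a corner. Then $(*)$ applies to the conjugacy $\phi_E$ induced on a transversal. Let $F$ and $F'$ be local first integrals of $\tF$ and $\tF'$ that restrict to the same coordinate on this transversal. Then $F'\circ\Phi_\alpha=\phi_E\circ F$, and $F'/F-1\in\OO(-Z^\circ)$ by \eqref{close}. With $(*)$, this gives $(F\circ\Phi_\alpha)/F-1\in\OO(-Y-E)$. So $W_\alpha$ is tangent to $\tF$ and $\eta=0$, which is false.

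\emph{Counting zeros.} Let $E$ have $n$ corners and $m$ other special points. The latter are nondegenerate with rational index, and this index is negative because they are reduced. By \eqref{order}, $\eta$ vanishes at least twice at each of them. Hence
\[
-(K+\DD+Y+Z)\cdot E\ge2m .
\]
We have $Z\cdot E=2-m-n$ by \eqref{deg}, and $(K+\DD)\cdot E=n-2$ by adjunction. So $m=-(Z+K+\DD)\cdot E$, and the inequality becomes $(Z-Y+K+\DD)\cdot E\ge0$, that is,
\[
(P+K+\DD)\cdot E\ge-\kappa B\cdot E .
\]
The right side is nonnegative if $\kappa\geq0$. If $\kappa=-1$, then $E_0$ has coefficient $1$ in $Z^\circ$, so $E\ne E_0$ and the right side is zero. Since $E$ was any component of $P$, we get $P\cdot(P+K+\DD)\ge0$. This contradicts Lemma \ref{ineq}.
\end{proof}

\begin{coro}\label{corN}
Let $\FF$ be non-dicritical and without saddle-nodes, and let $N$ be as in Theorem \ref{thC}. If $J^N\omega'=J^N\omega$ and $\FF'\in\mathcal C(\FF)$, then $\FF$ and $\FF'$ are strictly conjugated. If no corner has a rational index, the condition $\FF'\in\mathcal C(\FF)$ may be replaced by strict conjugacy of the vanishing holonomies.
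\end{coro}

\begin{proof}
All ends are dead. So a strict transverse conjugacy, composed with a suitable $\tau_b$, fixes $\DD$ pointwise, and Theorem \ref{thC} applies. The indices of $\tF$ and $\tF'$ are equal by \eqref{close}, so the last assertion follows from Proposition \ref{classical}.
\end{proof}

\section{Sharpness of the results}\label{sec5}

We need to control jets under regluing; compare the stability theorems of \cite{MS}.

\begin{lemma}\label{jets}
Let $\MM'$ be obtained by gluing open pieces of $\MM$ through automorphisms of $\tF$ that lie in $\cA_{kB}$, $k\ge1$. The blow-down of $\MM'$ has coordinates $x',y'$ such that $x'-x$ and $y'-y$ lie in $\OO(-(k+1)B)$ on each piece. In these coordinates the new foliation is defined by a form $\omega'$ with $J^{\nu+k-1}\omega'=J^{\nu+k-1}\omega$. If $k$ is large, they identify $\MM'$ with $\MM$, and the inclusions of the pieces lie in $\cA_{2\DD}$.
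\end{lemma}

\begin{proof}
By \eqref{taylor}, the coordinates $x,y$ of $(\C^2,0)$ are well defined on $\MM'$ modulo $\OO(-(k+1)B)$. By \eqref{vanish} they lift to global functions $x',y'$. These are coordinates, since they generate $\OO(-B)$. Likewise $X$ is well defined modulo $\TT'(-Z-kB)\simeq\OO(-kB)$. So it lifts to a global vector field $X'$, which lies in $(1+\OO(-kB))X$ on each piece.

Write $X=a_1\partial_x+a_2\partial_y$. Since $Z\ge(\nu-1)B$, the functions $X'(x')-a_1(x',y')$ and $X'(y')-a_2(x',y')$ lie in $\OO(-(\nu+k)B)$. So they have order at least $\nu+k$ at the origin.

Finally, the usual local coordinates on $\MM$ are rational functions of $x,y$ whose denominators vanish, in their chart, only on $\DD$. For large $k$, substituting $x',y'$ changes them by multiples of a high power of an equation of $\DD$.
\end{proof}

\subsection{The order of determinacy}
Let $\nu\ge4$, and let $\FF$ be any non-dicritical foliation desingularized by one blowing-up, without saddle-nodes. Here $k_i=i+1$ and $\delta_i=\nu-2-k_i$. So we may take $t_{E_0}=x^{-1}y^{\nu-3}$ in \eqref{glue}. By Lemma \ref{jets}, the resulting $\FF_s\in\mathcal C(\FF)$ has the same $(2\nu-4)$-jet as $\FF$. By Theorem \ref{thB}(a) it is not strictly conjugated to $\FF$. Thus $N=2\nu-3$ is optimal for every such $\FF$.

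\subsection{A rational corner}\label{exB}
Let $a\in\C\setminus\mathbb R$, and let $\FF$ have the multivalued first integral
\[
F=x^a(x-y)^{1-a}\Bigl(\frac{y-x^2}{y+x^2}\Bigr)^a .
\]
Its divisor is $E_0\cup E_1$. Outside the corner the indices are $-a,a-1$ on $E_0$ and $\pm a$ on $E_1$. In the chart $x=uv$, $y=u^2v$ at the corner, $F$ is $uv$ times a unit, so the index there is $-1$.

Let $\LL$ be an auxiliary foliation as in \cite{Tru}: its lift is regular, and transverse to $\DD$ and to the separatrices. Let $\pi$ be the projection onto $E_0$ along $\LL$. Near an annulus of $E_0$ surrounding the corner, $(\pi,F)$ are coordinates. Cut $\MM$ along this annulus and reglue by
\[
(\pi,F)\mapsto(\pi,F+F^{k+1}),\qquad k\text{ large}.
\]
This map preserves both foliations. Lemma \ref{jets} gives a pair $(\FF',\LL')$ on $\MM$, conjugated to $(\FF,\LL)$ on the two pieces by maps $\Phi_0,\Phi_1\in\cA_{2\DD}$, where $\Phi_1$ is defined along $E_1$.

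These maps fix $\DD$ pointwise and have identity differential along it. So $\FF$ and $\FF'$ have tangent separatrices, equal indices and strictly conjugated vanishing holonomies. The foliations $\LL$ and $\LL'$ have the same Dulac map and the same tangent directions along $\DD$. The slidings of \cite{Tru} are invariant under local conjugacies of pairs that fix $\DD$, so those of $(\FF,\LL)$ and $(\FF',\LL')$ are equal. Thus condition (iii) of the main theorem of \cite{Tru} holds. Moreover $\FF$ and $\FF'$ share a jet of arbitrarily high order.

However, there is no strict conjugacy $\Phi$ from $\FF$ to $\FF'$. By Lemma \ref{strict}, its lift would lie in $\cA_\DD$. Each component has a non-rational index, so by (C) the map $\tPhi^{-1}\Phi_j$ would agree with the identity along $E_j$, for $j=0,1$. By Lemma \ref{flow}, $\tPhi^{-1}\Phi_1$ would also agree with the identity along $E_0$. Then $\Phi_0^{-1}\Phi_1$ would preserve $F$, which is false.

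\subsection{Saddle-nodes}
Let $f=x^7+y^7+x^4y^4$. For $r\in x^2\C\{x\}$, let $\HH_r$ be the foliation defined by
\[
x^2df-(f+r(x)f^2)\,dx .
\]

\begin{prop}
For $\FF=\HH_0$, the set $\mathfrak s(\FF)$ is uncountable. For $\FF=\HH_{x^2}$ and every $n$, some element of $\mathcal C(\FF)$ has the same $n$-jet as $\FF$ and is not strictly conjugated to it.
\end{prop}

\begin{proof}
Put $y=ux$ and $w=f/x^7=1+u^7+xu^4$. The strict transform is
\begin{equation}\label{sn}
x^2dw-w(1-7x+rx^7w)\,dx .
\end{equation}
It has seven saddle-nodes with strong separatrix $E_0$, whose weak separatrices form the curve $\{f=0\}$. The only other singularity, at $u=\infty$, is nondegenerate with index $-1$.

A strict conjugacy $\Phi$ between two of the $\HH_r$ therefore preserves $\{f=0\}$. Its formal logarithm $U=U_2+U_3+\cdots$ satisfies $U(f)=(\mu_1+\mu_2+\cdots)f$, where subscripts denote degrees. In degree $8$ this gives $7U_2=\mu_1(x\partial_x+y\partial_y)$. In degree $9$ it then gives $\mu_1x^4y^4\in(x^6,y^6)$, so $\mu_1=0$ and $U_2=0$. Hence $\Phi$ induces a map $x+O(x^3)$ on a transversal to $E_0$.

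With $z=1/f$, the equation of $\HH_r$ reads $x^2\,dz/dx+z+r=0$. Let $t\in\C$, $x_1=x/(1-tx)$ and $p\in x^2\C[x]$. The map $(x,z)\mapsto(x_1,z+p(x))$ sends this equation to the one with $r$ replaced by $r_1$, where
\[
r_1(x_1)=r(x)-x^2p'(x)-p(x).
\]
In the variables $(x,w)$ this map is $\bigl(x_1,\,w(1-tx)^7/(1+px^7w)\bigr)$. These variables are local coordinates at the points of $E_0$ with $u\neq0,\infty$, so we get local conjugacies in $\cA_\DD$ there. They extend to a strict transverse conjugacy $\gamma_t:\HH_r\to\HH_{r_1}$, by holonomy transport at the ordinary point $u=0$ and by (MM) at $u=\infty$. By \eqref{sn}, a displacement $O(x)$ of $w$ along a leaf changes $x$ by $O(x^3)$. So $\gamma_t$ induces $x+tx^2+O(x^3)$ on a transversal.

Take $r=p=0$. For $t\ne t'$, the transverse conjugacy $\gamma_t\gamma_{t'}^{-1}$ is not induced by an analytic conjugacy. So the vectors $s(\HH_0,\gamma_t)$ are pairwise distinct.

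Now take $r=x^2$. The formal normalization of the saddle-node \eqref{sn} is $w\mapsto w/(1-x^7\hat zw)$, where $\hat z=\sum_{j\ge1}(-1)^jj!\,x^{j+1}$. It diverges, so this saddle-node is not analytically conjugated to its formal model. The holonomy of the strong separatrix classifies saddle-nodes \cite{MR}. Hence this holonomy is not the time-one map of a convergent vector field. By (C), there is a $t$ such that no germ $x+tx^2+\cdots$ commutes with the vanishing holonomy of $\HH_{x^2}$.

Choose a polynomial $p\in x^2\C[x]$ with $x^2p'+p\equiv x^2-x_1^2$ modulo $x^{n+1}$. Then $\HH_{r_1}$ has the same $n$-jet as $\HH_{x^2}$. If $\Phi$ were a strict conjugacy from $\HH_{x^2}$ to $\HH_{r_1}$, then $\tPhi^{-1}\gamma_t$ would induce a germ $x+tx^2+\cdots$ commuting with the vanishing holonomy. This contradicts the choice of $t$.
\end{proof}

\end{document}
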